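\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ma}{\mathcal{M}^\alpha}
\newcommand{\CN}{\mathcal{C}^N}
\newcommand{\dphi}{\dot{\varphi}}
\newcommand{\bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{id}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Paley-Littlewood Decomposition from Two Choices of Signs]
{Paley-Littlewood Decomposition for Sectorial Operators from Two Choices of Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Paley-Littlewood decomposition of Kriegler and Weis
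for $0$-sectorial operators with a Mihlin calculus on an arbitrary Banach space.
The lower estimate follows from the upper one by a polynomial identity between two
sign multipliers. No duality, auxiliary partition or orthogonality of random signs
is needed. The same two choices of signs give the homogeneous and inhomogeneous
decompositions of the fractional domain spaces.
\end{abstract}

\maketitle

\section{Introduction}

A Paley-Littlewood decomposition recovers the norm of a function from its dyadic
spectral pieces. Such decompositions underlie the theory of Triebel-Lizorkin
spaces, and they are available for Laplace operators on manifolds, groups and
graphs once a spectral multiplier theorem is known. Kriegler and Weis \cite{KrW}
found the operator theoretic statement behind these examples. It has since served
as a tool in the study of the H\"ormander calculus, see e.g.\ \cite{DK}.

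Their result is the following. Suppose that $A$ is a $0$-sectorial operator with a
Mihlin calculus on a Banach space $X$, that $(\dphi_n)_{n\in\Z}$ is a smooth dyadic
partition of unity on $\R_+=(0,\infty)$, and that the $\epsilon_n$ are independent
random signs. Then
\begin{equation}\label{eq:intro}
\|A^\theta x\|\cong\E\bignorm{\sum_{n\in\Z}\epsilon_n2^{n\theta}\dphi_n(A)x}
\qquad(\theta\in\R,\ x\in D(A^\theta)).
\end{equation}
For $X=L^p$, $1\le p<\infty$, the right hand side is equivalent to the usual square
function norm. The case $\theta=0$, together with its inhomogeneous form and the
unconditional convergence of the series, is the main theorem
\cite[Theorem 4.1]{KrW}. The general case is \cite[Theorem 4.5]{KrW}.

The proof in \cite{KrW} has three ingredients. Sums of functions with overlapping
supports are estimated in a Besov space by iterated differences. A convergence
theorem for the Mihlin calculus is reduced, by a further dyadic decomposition on
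the Fourier side, to the convergence lemma for the $H^\infty$ calculus \cite{CDMY}.
The lower estimate is then obtained by duality, from the enlarged family
$\dphi_{n-1}+\dphi_n+\dphi_{n+1}$ and the orthogonality of the $\epsilon_n$. For
$\theta\ne0$ an unbounded extension of the Mihlin calculus is used as well. One can
avoid the dual space by the averaging identity of Kalton and Weis
\cite[proof of Theorem 3.3]{KaW}, but the second family and the orthogonality
argument remain.

We replace the first two ingredients by the product rule and the density of the
range of $A(1+A)^{-2}$, and the third by an identity. For a sequence of signs
$\epsilon$ put $m_\epsilon=\sum_n\epsilon_n\dphi_n$ and
$\epsilon'_n=(-1)^n\epsilon_n$. Two neighbouring signs agree either in $\epsilon$
or in $\epsilon'$. So at every point one of $m_\epsilon$, $m_{\epsilon'}$ equals
$\pm1$, that is,
\begin{equation}\label{eq:key}
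(1-m_\epsilon^2)(1-m_{\epsilon'}^2)=0 .
\end{equation}
Inserting $A$ and using the upper estimate, we get
$\|x\|\lesssim\|m_\epsilon(A)x\|+\|m_{\epsilon'}(A)x\|$ for every single
$\epsilon$. Since $\epsilon$ and $\epsilon'$ have the same distribution, this is
the lower estimate.

Theorems \ref{thm:main} and \ref{thm:frac} below are due to Kriegler and Weis, and
our contribution is their proof. Deriving the upper estimate from the uniform
boundedness of sign multipliers is classical, see \cite[Chapter IV]{St},
\cite[Lemma 4.1]{KaW} and \cite{KrW}. Testing convergence on the range of a
regularizing operator is the idea of McIntosh's convergence lemma \cite{McI,CDMY}.
Separating even from odd indices is a common device, and so is the division by a
sum of squares in Proposition \ref{prop:ext}, cf.\ \cite{DGM}. We do not know of an
earlier use of \eqref{eq:key}.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:calc} recalls the
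Mihlin calculus. In Section \ref{sec:TL} we prove the main theorem and then
\eqref{eq:intro} with its inhomogeneous counterpart. No result of \cite{KrW} is
used. The continuous square functions and the Besov type spaces of that paper are
not treated here.

\section{Preliminaries}\label{sec:prelim}

\subsection{$0$-sectorial operators}

Let $X$ be a complex Banach space and
$\Sigma_\omega=\{\lambda\ne0:|\arg\lambda|<\omega\}$. A closed operator $A$ on $X$
with dense domain $D(A)$ and dense range $R(A)$ is \emph{$0$-sectorial} if
$\sigma(A)\subset[0,\infty)$ and $\lambda(\lambda-A)^{-1}$ is bounded on
$\C\setminus\overline{\Sigma_\omega}$ for each $\omega\in(0,\pi)$. Such an operator
is injective and has a holomorphic functional calculus \cite[Chapter 2]{Haa}.

Put $\rho(\lambda)=\lambda(1+\lambda)^{-2}$. The operator $\rho(A)$ is the product
of the bounded injective operators $A(1+A)^{-1}$ and $(1+A)^{-1}$, whose ranges are
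$R(A)$ and $D(A)$. Hence \emph{$\rho(A)$ is injective and has dense range}.

\subsection{Function spaces on the half-line}

Fix $\alpha>0$ and an integer $N>\alpha$, and write $\partial=t\frac{d}{dt}$. Let
$\CN$ be the algebra of all $f\in C^N(\R_+)$ with
\[
\|f\|_N=\max_{0\le k\le N}\,\sup_{t>0}|\partial^kf(t)|<\infty .
\]
This norm is invariant under dilations and under complex conjugation. By the
quotient rule, $1/f\in\CN$ whenever $f\in\CN$ and $\inf|f|>0$.

We call a smooth function $w>0$ a \emph{weight} if $|\partial^kw|\lesssim w$ for
$k\le N$. Examples are $t^\theta$ and $1+t^\theta$ for $\theta\in\R$. Products and
quotients of weights are weights, so $\rho$ is one. Bounded weights belong to
$\CN$. For a fixed weight $w$, the product rule gives
\begin{equation}\label{eq:weight}
\|wf\|_N\lesssim\|f\|_N\sup_{t\in\supp f}w(t)\qquad(f\in\CN).
\end{equation}

\begin{defi}
Let $\dphi\in C_c^\infty(\R_+)$ be supported in $[\frac12,2]$, put
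$\dphi_n=\dphi(2^{-n}\cdot)$, and assume $\sum_{n\in\Z}\dphi_n=1$. Then
$(\dphi_n)_{n\in\Z}$ is a \emph{homogeneous dyadic partition of unity}. The
associated \emph{inhomogeneous} partition $(\varphi_n)_{n\in\N_0}$ consists of
$\varphi_0=\sum_{n\le0}\dphi_n$ and $\varphi_n=\dphi_n$ for $n\ge1$.
\end{defi}

We do not assume that $\dphi$ is positive or real. To handle both cases together,
let $I$ be $\Z$ or $\N_0$, and put $J_n=(2^{n-1},2^{n+1})$ for $n\in I$, except that
$J_0=(0,2)$ if $I=\N_0$. In either case,
\begin{equation}\label{eq:two}
\text{for each $t>0$ there is $n\in I$ with $t\notin J_k$ for all $k\ne n,\,n+1$.}
\end{equation}
A sequence $(f_n)_{n\in I}$ is \emph{admissible} if it is bounded in $\CN$ and each
$f_n$ vanishes outside $J_n$. Both partitions are admissible, by dilation
invariance and because $\varphi_0=1$ on $(0,1]$.

\subsection{Fractional powers of sectorial operators}

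For $\theta\in\R$ and an integer $k>|\theta|$, the closed injective operator
$A^\theta$ is defined on its natural domain by
\begin{equation}\label{eq:power}
A^\theta=\rho(A)^{-k}\,(\rho^kt^\theta)(A),
\end{equation}
see \cite[Chapter 3]{Haa}. The space $\dot X_\theta$ is the completion of
$D(A^\theta)$ for the norm $\|A^\theta x\|$. For $\theta>0$, the space $X_\theta$ is
$D(A^\theta)$ with the norm $\|x\|+\|A^\theta x\|$.

\subsection{Random signs}

The expectation $\E$ is taken over independent, uniformly distributed signs
$\epsilon=(\epsilon_n)_{n\in I}$. We always write $\epsilon'_n=(-1)^n\epsilon_n$.
The only property of the signs that we use is that $\epsilon'$ has the same
distribution as $\epsilon$.

\section{The Mihlin functional calculus}\label{sec:calc}

The Mihlin class $\Ma$ is the Banach algebra of functions $f$ on $\R_+$ for which
$f_e=f\circ\exp$ lies in the Besov algebra $B^\alpha_{\infty,1}(\R)$
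\cite[Section 2.8.3]{Tri}. Its norm is
\[
\|f\|_{\Ma}=\sum_{j\ge0}2^{j\alpha}\|f_e*\check\phi_j\|_\infty ,
\]
where $(\phi_j)_{j\ge0}$ is a smooth partition of unity on $\R$ with
$\phi_0\in C_c^\infty(\R)$, $\phi_1\in C_c^\infty(\R\setminus\{0\})$ and
$\phi_j=\phi_1(2^{1-j}\cdot)$ for $j\ge1$. Writing $\phi_1(\xi)=\xi^N\eta(\xi)$ with
$\eta\in C_c^\infty(\R)$, one sees that
$\|f_e*\check\phi_j\|_\infty\lesssim2^{-jN}\|\partial^Nf\|_\infty$ for $j\ge1$. As
$N>\alpha$, it follows that $\|f\|_{\Ma}\lesssim\|f\|_N$.

\begin{defi}
A $0$-sectorial operator $A$ has an \emph{$\Ma$ calculus} if
$\|f(A)\|\lesssim\|f\|_{\Ma}$ for all $f\in\Ma$ that have a bounded holomorphic
extension to every sector $\Sigma_\omega$, $\omega<\pi$.
\end{defi}

These functions form a dense subalgebra of $\Ma$, as the partial sums of
$\sum_jf_e*\check\phi_j$ show. So $f\mapsto f(A)$ extends by continuity to a bounded
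unital algebra homomorphism on $\Ma$. This is the hypothesis of \cite{KrW}, and it
is how $\dphi_n(A)$ is defined. We assume it from now on, and use only the
restriction of the homomorphism to $\CN$, which satisfies
\begin{equation}\label{eq:calc}
\|f(A)\|\le C_A\|f\|_N\qquad(f\in\CN).
\end{equation}
The following rule is needed only for the fractional domains.

\begin{lem}\label{lem:power}
If $f$ and $t^\theta f$ belong to $\CN$, then $f(A)A^\theta x=(t^\theta f)(A)x$ for
all $x\in D(A^\theta)$.
\end{lem}

\begin{proof}
For $k>|\theta|$ the weight $\rho^kt^\theta$ is bounded, so it lies in $\CN$. By
\eqref{eq:power},
\[
\rho(A)^kf(A)A^\theta x=f(A)(\rho^kt^\theta)(A)x=\rho(A)^k(t^\theta f)(A)x .
\]
Now cancel the injective operator $\rho(A)^k$.
\end{proof}

\section{Triebel-Lizorkin type decompositions}\label{sec:TL}

We begin with the main theorem.

\begin{thm}\label{thm:main}
Suppose that the $0$-sectorial operator $A$ on $X$ has an $\Ma$ calculus for some
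$\alpha>0$. Let $(\psi_n)_{n\in I}$ be a homogeneous or an inhomogeneous dyadic
partition of unity. Then for all $x\in X$,
\[
\|x\|\cong\E\bignorm{\sum_{n\in I}\epsilon_n\psi_n(A)x}
\cong\sup_{|a_n|\le1}\bignorm{\sum_{n\in I}a_n\psi_n(A)x}.
\]
All these series converge unconditionally in $X$, and $\sum_{n\in I}\psi_n(A)x=x$.
\end{thm}

One lemma gives both the convergence and the upper estimate.

\begin{lem}\label{lem:sum}
Let $(f_n)_{n\in I}$ be admissible, $M=\sup_n\|f_n\|_N$, and let $f=\sum_nf_n$ be the
pointwise sum. Then $\|f\|_N\le2M$, and $\sum_nf_n(A)x$ converges unconditionally to
$f(A)x$ for every $x\in X$.
\end{lem}

\begin{proof}
For $F\subset I$ let $f_F=\sum_{n\in F}f_n$, a locally finite sum. By continuity the
derivatives of $f_n$ also vanish outside $J_n$. So \eqref{eq:two} gives
$\|f_F\|_N\le2M$ for every $F$.

Let $F$ be finite and contain all $n\in I$ with $|n|\le L$. Then
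$f-f_F=f_{I\setminus F}$ vanishes on $(2^{-L},2^L)$, and $\rho\le2^{-L}$ outside this
interval. By \eqref{eq:weight} and \eqref{eq:calc},
\[
\|(f(A)-f_F(A))\rho(A)\|\lesssim2^{-L}M .
\]
Thus $f_F(A)x\to f(A)x$ along the finite subsets of $I$ for $x$ in the dense range
of $\rho(A)$. Since $\|f_F(A)\|\le2C_AM$, the same holds for all $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $|a_n|\le1$ put $m_a=\sum_na_n\psi_n$ and $T_a=m_a(A)$. By Lemma \ref{lem:sum},
$\sum_na_n\psi_n(A)x$ converges unconditionally to $T_ax$, and
$\|T_a\|\le K:=2C_A\sup_n\|\psi_n\|_N$. The choice $a_n=1$ gives
$\sum_n\psi_n(A)x=x$. Moreover,
\[
\E\|T_\epsilon x\|\le\sup_{|a_n|\le1}\|T_ax\|\le K\|x\| .
\]

For the lower estimate, fix signs $\epsilon$ and a point $t>0$, and take $n$ as in
\eqref{eq:two}. Then $\psi_n(t)+\psi_{n+1}(t)=1$ and all other $\psi_k(t)$ vanish. If
$\epsilon_n=\epsilon_{n+1}$, then $m_\epsilon(t)=\pm1$. If not, then
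$\epsilon'_n=\epsilon'_{n+1}$ and $m_{\epsilon'}(t)=\pm1$. This proves
\eqref{eq:key}. Applying the calculus, we obtain
$x=T_\epsilon^2x+(\Id-T_\epsilon^2)T_{\epsilon'}^2x$, and therefore
\begin{equation}\label{eq:det}
\|x\|\le K\|T_\epsilon x\|+(1+K^2)K\|T_{\epsilon'}x\| .
\end{equation}
Taking expectations gives $\|x\|\le(K^3+2K)\,\E\|T_\epsilon x\|$.
\end{proof}

\begin{rem}
(1) By \eqref{eq:det}, $\|x\|\cong\|T_\epsilon x\|+\|T_{\epsilon'}x\|$ holds uniformly
for all choices of signs. One choice alone is not enough. If $\dphi$ is real and
$\epsilon$ is not constant, then $m_\epsilon$ changes sign and so has a zero. Hence
$T_\epsilon$ is not bounded below when $A$ is multiplication by $t$ on $L^2(\R_+)$.

(2) The proof uses only $N$ derivatives of $\dphi$.

(3) The density of $D(A)$ is the usual convention, and it is tacit in \cite{KrW}. It
is also necessary for $x=\sum_n\dphi_n(A)x$, because
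$\dphi_n(A)=(1+A)^{-1}((1+t)\dphi_n)(A)$ maps into $D(A)$.
\end{rem}

The pieces that occur for fractional domains do not add up to $1$. The same two
choices of signs still suffice, with the parallelogram law in place of
\eqref{eq:key}.

\begin{prop}\label{prop:ext}
Let $A$ be as in Theorem \ref{thm:main}, and let $(f_n)_{n\in I}$ be admissible with
$\inf_{t>0}\sum_n|f_n(t)|^2>0$. Then for all $y\in X$,
\begin{align*}
\|y\|&\cong\E\bignorm{\sum_{n\in I}\epsilon_nf_n(A)y}
\cong\sup_{F\subset I\text{ finite}}\E\bignorm{\sum_{n\in F}\epsilon_nf_n(A)y}\\
&\cong\sup_{|a_n|\le1}\bignorm{\sum_{n\in I}a_nf_n(A)y},
\end{align*}
and the series converge unconditionally.
\end{prop}

\begin{proof}
Put $m_a=\sum_na_nf_n$ and $T_a=m_a(A)$ for $|a_n|\le1$. By Lemma \ref{lem:sum}, the
$m_a$ are uniformly bounded in $\CN$ and the series converge unconditionally. Of the
three expressions on the right, the first is at most the second by dominated
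convergence, the second is at most the third, and the third is $\lesssim\|y\|$.

For $t$ and $n$ as in \eqref{eq:two}, the numbers $|m_\epsilon(t)|$ and
$|m_{\epsilon'}(t)|$ are $|f_n(t)+f_{n+1}(t)|$ and $|f_n(t)-f_{n+1}(t)|$ in some
order. Hence
\[
|m_\epsilon|^2+|m_{\epsilon'}|^2=2\sum_{k\in I}|f_k|^2=:q .
\]
The function $q$ lies in $\CN$, does not depend on $\epsilon$, and satisfies
$\inf q>0$. So $1/q\in\CN$ and
\[
y=(1/q)(A)\bigl[\overline{m_\epsilon}(A)\,T_\epsilon y
+\overline{m_{\epsilon'}}(A)\,T_{\epsilon'}y\bigr].
\]
Thus $\|y\|\lesssim\|T_\epsilon y\|+\|T_{\epsilon'}y\|$ uniformly in $\epsilon$, and
it remains to take expectations.
\end{proof}

We can now describe the fractional domain spaces. On $\dot X_\theta$, the operator
$\dphi_n(A)$ is understood as the continuous extension $\dot X_\theta\to X$ of its
restriction to $D(A^\theta)$. The proof shows that this extension exists.

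\begin{thm}\label{thm:frac}
Let $A$ be as in Theorem \ref{thm:main}. For $\theta\in\R$ and $x\in\dot X_\theta$,
\[
\|x\|_{\dot X_\theta}\cong
\sup_{F\subset\Z\text{ finite}}\E\bignorm{\sum_{n\in F}\epsilon_n2^{n\theta}\dphi_n(A)x}
\cong\E\bignorm{\sum_{n\in\Z}\epsilon_n2^{n\theta}\dphi_n(A)x}.
\]
For $\theta>0$ and $x\in X_\theta$,
\[
\|x\|_{X_\theta}\cong
\sup_{F\subset\N_0\text{ finite}}\E\bignorm{\sum_{n\in F}\epsilon_n2^{n\theta}\varphi_n(A)x}
\cong\E\bignorm{\sum_{n\in\N_0}\epsilon_n2^{n\theta}\varphi_n(A)x}.
\]
The series converge unconditionally in $X$.
\end{thm}

\begin{proof}
In the homogeneous case let $\psi_n=\dphi_n$, $g(t)=t^\theta$ and $G=A^\theta$. In the
inhomogeneous case let $\psi_n=\varphi_n$, $g(t)=1+t^\theta$ and $G=1+A^\theta$. In
both cases $g$ is a weight, and $g\cong2^{n\theta}$ on $J_n$ uniformly in $n\in I$.
By \eqref{eq:weight}, the functions
\[
f_n=2^{n\theta}\psi_n/g
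\]
form an admissible sequence. Also $\sum_n|f_n|^2\cong\sum_n|\psi_n|^2\ge\frac12$, since
at each point two of the $\psi_n$ add up to $1$. The weight $t^\theta/g$ is bounded,
so $t^\theta f_n\in\CN$, and Lemma \ref{lem:power} gives
\begin{equation}\label{eq:lift}
2^{n\theta}\psi_n(A)x=f_n(A)Gx\qquad(x\in D(A^\theta)).
\end{equation}

In the homogeneous case $G$ extends to an isometry of $\dot X_\theta$ into $X$. Hence
$\psi_n(A)$ extends continuously as well, and \eqref{eq:lift} holds on all of
$\dot X_\theta$. In the inhomogeneous case, Lemma \ref{lem:power} with $f=1/g$ gives
$x=(1/g)(A)Gx$. Thus $\|x\|\lesssim\|Gx\|$, and so $\|Gx\|\cong\|x\|+\|A^\theta x\|$.
In both cases the theorem is now Proposition \ref{prop:ext} for $y=Gx$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CDMY}
M.~Cowling, I.~Doust, A.~McIntosh and A.~Yagi,
Banach space operators with a bounded $H^\infty$ functional calculus,
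\emph{J. Austral. Math. Soc. Ser. A} 60 (1996), 51--89.

\bibitem{DGM}
I.~Daubechies, A.~Grossmann and Y.~Meyer,
Painless nonorthogonal expansions,
\emph{J. Math. Phys.} 27 (1986), 1271--1283.

\bibitem{DK}
L.~Deleaval and C.~Kriegler,
Maximal H\"ormander functional calculus on $L^p$ spaces and UMD lattices,
arXiv:2203.03263.

\bibitem{Haa}
M.~Haase,
\emph{The Functional Calculus for Sectorial Operators},
Birkh\"auser, Basel, 2006.

\bibitem{KaW}
N.~J.~Kalton and L.~Weis,
The $H^\infty$-calculus and sums of closed operators,
\emph{Math. Ann.} 321 (2001), 319--345; arXiv:math/0010155.

\bibitem{KrW}
C.~Kriegler and L.~Weis,
Paley-Littlewood decomposition for sectorial operators and interpolation spaces,
\emph{Math. Nachr.} 289 (2016), 1488--1525; arXiv:1407.0821.

\bibitem{McI}
A.~McIntosh,
Operators which have an $H_\infty$ functional calculus,
\emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 14 (1986), 210--231.

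\bibitem{St}
E.~M.~Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, Princeton, 1970.

\bibitem{Tri}
H.~Triebel,
\emph{Theory of Function Spaces},
Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
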